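# Construction of Polar Codes with Sublinear Complexity: A Proof without Chain Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that we must find the reliable synthetic channels of a polar code of length $N=2^n$, using the universal partial order to save computations. Mondelli, Hassani, and Urbanke showed that the number of Bhattacharyya parameters required lies between $M(n)$ and $M(n)\log(2N/M(n))$, where $M(n)$ is the largest number of subsets of $\{1,\ldots,n\}$ with a common sum. Their proof relies on Dilworth's theorem and on a Sperner theorem of Stanley.

We give a short, self-contained proof of the same bounds for every $n$. A single bisection solves the problem in rounds, and every round after the first evaluates an antichain. Antichains are bounded by estimating the rank of one matrix, due to Proctor, in two ways. No chain partition or matching is needed, either in the proof or in the algorithm.

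A separate counting argument, which uses no Sperner theorem, improves the upper bound to $(2+o(1))M(n)$ and determines the optimal cost asymptotically.

**Index Terms:** Polar codes; partial order; antichain; bisection; matrix rank.

## I. Introduction

Arıkan's polar codes [2] turn $N=2^n$ copies of a binary memoryless symmetric (BMS) channel into $N$ synthetic channels, and they send information over the reliable ones. Which ones are reliable depends on the transmission channel. Some comparisons, however, hold universally [3]–[5], so that one computation can classify many synthetic channels. Mondelli, Hassani, and Urbanke [1] quantified this saving: about $N/\log^{3/2}N$ computations are necessary, and a factor $O(\log\log N)$ more suffices.

The proof in [1] partitions the synthetic channels into chains by Dilworth's theorem, searches each chain, and adds up the costs with Jensen's inequality. The number of chains comes from a quoted Sperner theorem, which Stanley [6] first proved with the hard Lefschetz theorem.

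The simplest earlier route that we know uses the linear-algebra proof of Proctor [7]; see also [8, Chapters 4 and 6] and, for a recent account, [9]. There, a commutation identity shows that certain matrices have full rank. Determinant expansions then yield matchings between consecutive levels, and the matchings are glued into chains.

In this paper, we keep Proctor's identity, which we verify in full, and we dispense with the determinants, the matchings, and the chain partition. Two observations make this possible.

1. If we bisect on the level of a synthetic channel modulo powers of two, then every round after the first evaluates an antichain. This gives exactly the upper bound of [1].
2. An antichain $A$ forces Proctor's $N\times N$ matrix to have rank at most $N-|A|$, while his identity shows that the rank is at least $N-M(n)$.

The link between antichains and rank is the easy case of the theory of Gansner [10] and Saks [11] on posets and nilpotent matrices. Searching in general posets was studied by Linial and Saks [12]. Tao [13] gives a randomized algorithm that also computes no chain partition, with expected cost $O(w\log(1+N/w))$ when antichains have size at most $w$. Our asymptotic result is an analogue of Hansel's theorem [14] that, for the inclusion order on subsets, the optimal cost is the total size of the two middle levels.

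Section II fixes the notation and the computational model. Section III states the results, Section IV proves the main theorem, and Section V concludes. Appendix A proves the one lemma that the main theorem needs. Appendix B, on which nothing else depends, proves the asymptotic improvement.

## II. Preliminaries

Throughout, $n\ge1$, $N=2^n$, and logarithms are to base $2$. The bracket $[E]$ equals $1$ if the statement $E$ holds and $0$ otherwise.

### A. Synthetic Channels

The Bhattacharyya parameter of a BMS channel $W$ is $Z(W)=\sum_y\sqrt{W(y\mid0)W(y\mid1)}$. Let $W^0$ and $W^1$ be the worse and the better channel produced by one polarization step. We label the synthetic channels by the points $x=(x_1,\ldots,x_n)$ of $P=\{0,1\}^n\subset\mathbb Z^n$:
$$W_x=(\cdots(W^{x_n})^{x_{n-1}}\cdots)^{x_1}.$$
Thus, $x_1$ is the least significant bit of the usual index.

### B. Partial Order

**Definition 1 (Steps and Order):** Let $e_1,\ldots,e_n$ be the unit vectors, and set
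$$a_1=e_1,\qquad a_k=e_k-e_{k-1}\quad(2\le k\le n).$$
A *step of type $k$* leads from $x$ to $x+a_k$, provided that both points lie in $P$. We write $x\preceq y$ if a possibly empty sequence of steps leads from $x$ to $y$, and $x\prec y$ if also $x\ne y$. An *antichain* is a set containing no pair $x\prec y$.

In words, a step either switches on the lowest bit or moves a $1$ to the next higher position, if that position is vacant. The latter steps are the left-swaps of [1].

The additions of [1], which switch on an arbitrary bit $k$, are sequences of steps. This follows by induction from $e_k=e_{k-1}+a_k$: add $e_{k-1}$ first if $x_{k-1}=0$, and add $a_k$ first otherwise. Hence, $\preceq$ is exactly the order used in [1]. The following known fact is the premise of the problem.

**Proposition 1 (Universal Order [3]–[5]):** For every BMS channel $W$, if $x\preceq y$, then $W_x$ is stochastically degraded with respect to $W_y$. In particular, $Z(W_x)\ge Z(W_y)$.

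**Definition 2 (Levels):** The *level* of $x$ is $\rho(x)=\sum_{k=1}^n kx_k$. We set
$$P_r=\{x\in P:\rho(x)=r\},\qquad M(n)=\max_r|P_r|.$$

Every step raises the level by exactly $1$. Viewing $x$ as an indicator vector, we see that $M(n)$ is the largest number of subsets of $\{1,\ldots,n\}$ with a common sum.

### C. Construction Problem

The fixed performance (FP) problem of [1] asks for all $x$ such that $Z(W_x)<\gamma$. The bounds of [1] concern algorithms that use only the values they compute and the partial order. We make this model explicit.

**Definition 3 (FP Construction Problem):** A *profile* is a function $z:P\to[0,1]$ such that $z(x)\ge z(y)$ whenever $x\preceq y$. Given $\gamma\in(0,1)$, a point $x$ is *good* if $z(x)<\gamma$ and *bad* otherwise. An algorithm evaluates $z$ at adaptively chosen points. It *solves the FP problem* if, for every profile, it outputs the set of good points.

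By Proposition 1, each BMS channel $W$ gives the profile $z(x)=Z(W_x)$. Conversely, the degradation relations alone exclude no profile, because erasure channels with erasure probabilities $z(x)$ satisfy all of them.

During a run, we call $x$ *settled* if an evaluated good point is $\preceq x$ or an evaluated bad point is $\succeq x$. The algorithm then knows whether $x$ is good. All other points are *open*.

## III. Statement of the Main Result

**Theorem 1 (Complexity of the FP Problem [1, Theorem 1]):** Let $n\ge1$ and $\gamma\in(0,1)$.

- *Upper bound:* some algorithm solves the FP problem with at most
$$M(n)\cdot\log\frac{2^{n+1}}{M(n)}$$
evaluations on every profile, and in particular for every BMS channel $W$.
- *Lower bound:* every algorithm that solves the FP problem makes at least $M(n)$ evaluations in the worst case.

As in the argument of [1], the lower bound is a worst-case statement about what the partial order allows us to deduce. It cannot hold for each channel separately: if $W$ is noiseless, one evaluation at $x=0$ settles every point.

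The next result is a supplement and plays no role in the proof of Theorem 1.

**Theorem 2 (Asymptotic Complexity):** Fix $\gamma\in(0,1)$, and let $C(n)$ be the smallest worst-case number of evaluations with which the FP problem can be solved. Then
$$C(n)=2\sqrt{\frac6\pi}\,\frac{2^n}{n^{3/2}}\,(1+o(1)),\qquad\text{and}\qquad C(n)\le(2+o(1))M(n).$$

Thus, the factor $\log\log N$ between the two bounds of Theorem 1 can be removed.

## IV. Proof and Discussion

We need one fact about the order. The statement is Stanley's [6], and Appendix A proves it from scratch.

**Lemma 1 (Size of an Antichain):** Every antichain in $P$ has at most $M(n)$ elements.

*Proof of Theorem 1:* Write $M=M(n)$ and $N/M=2^{t+\theta}$, where $t\ge0$ is an integer and $0\le\theta<1$. By the pigeonhole principle, there is an $s$ such that at most $N/2^t=2^\theta M$ points satisfy $\rho(x)\equiv s\pmod{2^t}$. For $j=t,t-1,\ldots,0$, perform the following round.

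> **Round $j$.** Evaluate all the points with $\rho(x)\equiv s\pmod{2^j}$ that are open when the round begins.

After round $j$, every point with $\rho(x)\equiv s\pmod{2^j}$ is settled. Hence, the problem is solved after round $0$.

Round $t$ costs at most $2^\theta M$ evaluations. We claim that each round $j<t$ evaluates an antichain. Because of the preceding round, the points that it evaluates have levels congruent to $s+2^j$ modulo $2^{j+1}$. Suppose that two of them satisfy $x\prec y$. A sequence of steps from $x$ to $y$ meets every intermediate level, so it passes through a point $u$ with $\rho(u)\equiv s\pmod{2^{j+1}}$. This point was settled before the round began. If $u$ is good, then $y$ was settled too. If $u$ is bad, then $x$ was settled too. Both cases contradict the rule of the round, which proves the claim.

By Lemma 1, and since $2^\theta\le1+\theta$ on $[0,1]$, the total cost is at most
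$$2^\theta M+tM\le(1+\theta+t)M=M\log\frac{2N}{M}.$$

For the lower bound, choose $r$ with $|P_r|=M$ and run the algorithm on the profile $z(x)=[\rho(x)\le r]$. Changing $z$ to $0$ at any single point of $P_r$ gives another profile, with a different set of good points. An algorithm that skips that point cannot tell the two profiles apart. Hence, it must evaluate all $M$ points of $P_r$. ∎

**Example 1 (Rounds for $n=4$):** The levels $0,\ldots,10$ have sizes $1,1,1,2,2,2,2,2,1,1,1$. Thus, $M=2$ and $t=3$, and we may take $s=5$. The four rounds treat level $5$, then levels $1$ and $9$, then levels $3$ and $7$, and finally the even levels. Each round evaluates at most two points, for a total of at most $8=2\log(32/2)$.

The proof also tells us which channels to evaluate. To maintain the set of open points, we propagate each good answer forward along steps and each bad answer backward, stopping at settled points. Each point becomes settled once and belongs to at most $n$ steps. Hence, the bookkeeping takes $O(N\log N)$ operations in total, and the $O(N^{5/2})$ matching precomputation of [1] is unnecessary.

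## V. Conclusions

The bounds of [1] follow, for every block length, from one bisection and one rank computation. Only the monotonicity of $Z$ is used, so the proof applies equally to the mutual information and to the MAP error probability.

For all sufficiently large $n$, Theorem 2 implies the upper bound of Theorem 1 without Lemma 1. Indeed, $M(n)\le C(n)=o(N)$, so the factor $\log(2N/M(n))$ tends to infinity. We do not know a comparably short argument that avoids Lemma 1 for every $n$.

## Appendix

### A. Size of an Antichain: Proof of Lemma 1

Set $h=n(n+1)/4$, so that the levels are $0,1,\ldots,2h$. Give a step of type $k$ the weight $w_k$, where
$$w_1=h,\qquad w_k=k+(k+1)+\cdots+n\quad(2\le k\le n).$$
Up to normalization, these weights and the identities (1) and (2) below are Proctor's [7]. The use of positivity after (2) is also standard [8].

For every $x\in P$, the weight leaving $x$ minus the weight entering $x$ is
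$$\sum_{k=1}^n w_k\big([x+a_k\in P]-[x-a_k\in P]\big)=h(1-2x_1)+\sum_{k=2}^n w_k(x_{k-1}-x_k)=h-\rho(x),\tag{1}$$
because the coefficient of each $x_k$ in the middle expression is $-k$.

Let $U$ be the real $P\times P$ matrix with $U(y,x)=\sqrt{w_k}$ if $y=x+a_k$, and with all other entries zero. For an antichain $A$, we prove that
$$N-M(n)\le\operatorname{rank}U\le N-|A|,$$
which gives the lemma.

*The rank is at most $N-|A|$.* Let $B$ be the set of points lying strictly above some point of $A$. As $A$ is an antichain, it is disjoint from $B$. Every step that starts in $A\cup B$ ends in $B$. Hence, the columns indexed by $A\cup B$ span a space of dimension at most $|B|$. There are $N-|A|-|B|$ other columns, and the bound follows.

*The rank is at least $N-M(n)$.* Multiplying out, we find that the $(y,x)$ entry of $U^{\mathsf T}U-UU^{\mathsf T}$ is
$$\sum_{(j,k):\ y-x=a_j-a_k}\sqrt{w_jw_k}\,\big([x+a_j\in P]-[x-a_k\in P]\big).$$
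If $y=x$, the sum runs over the pairs with $j=k$, and it equals $h-\rho(x)$ by (1).

If $y\ne x$, then $j\ne k$ in each term. The supports of $a_j$ and $a_k$ are disjoint, since otherwise $y-x=a_j-a_k$ would have an entry $\pm2$. Thus, each coordinate of $x+a_j$ and of $x-a_k$ agrees with that of $x$ or that of $y$. Both points therefore lie in $P$, and the term vanishes.

Let $U_r$ be the block of $U$ with columns in $P_r$ and rows in $P_{r+1}$. These blocks contain all the nonzero entries of $U$, and no two share a row or a column. We have just shown that
$$U_r^{\mathsf T}U_r-U_{r-1}U_{r-1}^{\mathsf T}=(h-r)I\qquad(0\le r\le 2h),\tag{2}$$
where a product of empty blocks is zero.

Both products in (2) are positive semidefinite. For $r<h$, the first is therefore positive definite, so $\operatorname{rank}U_r=|P_r|$. For $r>h$, the second is positive definite, so $\operatorname{rank}U_{r-1}=|P_r|$. With $m=\lfloor h\rfloor$, we obtain
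$$\operatorname{rank}U=\sum_{r<m}\operatorname{rank}U_r+\sum_{r>m}\operatorname{rank}U_{r-1}=N-|P_m|\ge N-M(n).\qquad∎$$

### B. Asymptotic Complexity: Proof of Theorem 2

From Appendix A we use only the weights and the identity (1).

Let $X$ be uniform on $P$. Then $\rho(X)$ has mean $h$ and variance $\sigma^2=\frac14\sum_k k^2\sim n^3/12$. Its independent summands are bounded by $n=o(\sigma)$. By the central limit theorem, $Y=(\rho(X)-h)/\sigma$ converges in distribution to a standard normal variable. Since $\mathbb EY^2=1$, uniform integrability also gives $\mathbb E\max(Y,0)\to1/\sqrt{2\pi}$. Set
$$K=\frac{N}{\sigma\sqrt{2\pi}}\sim\sqrt{\frac6\pi}\,\frac{2^n}{n^{3/2}}.$$
It suffices to prove that $C(n)=(2+o(1))K$ and $M(n)\ge(1-o(1))K$.

*Lower bound.* We use the classical two-level argument. The function $[\rho(x)\le r]$ remains a profile if we flip its value at any one point of $P_r\cup P_{r+1}$. Hence, $C(n)\ge|P_r|+|P_{r+1}|$ for every $r$. Average over the integers $r$ with $|r-h|\le\varepsilon\sigma$, apply the central limit theorem, and then let $\varepsilon\to0$. This gives
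$$\max_r\big(|P_r|+|P_{r+1}|\big)\ge(2-o(1))K.$$
Consequently, $C(n)\ge(2-o(1))K$ and $M(n)\ge(1-o(1))K$.

*Upper bound.* Visit the points in nondecreasing order of
$$\phi(x)=x_1+x_3+x_5+\cdots,$$
and evaluate each point that is open when its turn comes. This settles every point. Note that a step of odd type raises $\phi$ by $1$, while a step of even type lowers it by $1$.

Call a step *crossing* if it leads from a bad point to a good point. Sum (1) over the set $G$ of good points. The steps inside $G$ cancel, and no step leaves $G$. Hence, the total weight of the crossing steps is
$$\sum_{x\in G}(\rho(x)-h)\le N\sigma\,\mathbb E\max(Y,0)=(1+o(1))\,\sigma^2K.\tag{3}$$

Suppose that $x$ is evaluated and good. If $k$ is odd and $x-a_k\in P$, then $x-a_k$ was visited earlier. It must be bad, since otherwise $x$ would already have been settled. Thus, all the steps of odd type entering $x$ are crossing, and we charge their weights to $x$. Symmetrically, if $x$ is evaluated and bad, then all the steps of even type leaving $x$ are crossing, and we charge their weights to $x$.

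No step is charged twice, because its type determines which endpoint can receive the charge. Each evaluated point receives one of the amounts
$$f(x)=\sum_{k\text{ odd}}w_k[x-a_k\in P],\qquad g(x)=\sum_{k\text{ even}}w_k[x+a_k\in P].$$

For $k\ge2$, each bracket has mean $1/4$ under $X$, and $w_k=(n^2-k^2)/2+O(n)$. Therefore, both $f(X)$ and $g(X)$ have mean $n^3/24+O(n^2)\sim\sigma^2/2$. Within either sum, the terms depend on disjoint sets of coordinates, so they are independent, and they lie in $[0,n^2]$.

By Hoeffding's inequality [15], a sum of at most $n$ independent variables in $[0,b]$ falls at least $d$ below its mean with probability at most $\exp(-2d^2/(nb^2))$. Take $b=n^2$ and $d=n^{11/4}$. Apart from at most $2Ne^{-2\sqrt n}=o(K)$ exceptions, every point then satisfies
$$\min\{f(x),g(x)\}\ge(1-o(1))\,\sigma^2/2.$$
Comparing with (3), we conclude that at most $(2+o(1))K$ points are evaluated, uniformly over all profiles. ∎
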